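\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\hh}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathrel{\triangleright}}
\newcommand{\head}[1]{\bigskip\noindent\textit{\textbf{#1}}\par\nopagebreak\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{\bf Recursive preferences and the Gittins index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the recursive preferences for which multi-armed bandit problems are solved by an index. A continuous, stationary and monotone preference admits an index if and only if it is expected utility with Uzawa's outcome-dependent discounting. Every other such preference has a cycle of three arms, each of which must be started before the next. We assume no lotteries, additivity or differentiability, and the result covers the deterministic case. For comonotonic arms, whose possible continuations are ranked in the same way under every outside option, an index exists exactly for the larger class of recursive Choquet preferences.
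\end{abstract}

\section{Introduction}\label{sec:intro}

A firm with several development projects and a worker with several possible occupations face the same difficulty. Only one activity can be advanced in each period, and what it yields later depends on how it turns out now. This is the \textit{multi-armed bandit problem}. Gittins and Jones \cite{GJ} solved it for a decision maker (DM) who evaluates a random stream of outcomes by
\begin{equation}\label{eq:DEU}
\E\Big[\sum_{t=0}^\infty \beta^t u(x_t)\Big].
\end{equation}
Each project, or \textit{arm}, can be given an \textit{index} that depends on that arm alone, and it is optimal always to advance an arm with the highest index.

A large part of dynamic economics uses preferences more general than (\ref{eq:DEU}). Today's utility is some function of today's outcome and of tomorrow's random utility,
\begin{equation}\label{eq:rec}
V_t=\Phi(x_t,V_{t+1}).
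\end{equation}
Examples are the utilities of Koopmans \cite{Koop} and of Epstein and Zin \cite{EZ}, stationary versions of recursive multiple priors \cite{ES}, and nested risk measures. For which of these preferences is there an index theorem? The question has been examined one model at a time. We know of no general answer, even in the absence of uncertainty.

Our first contribution is to answer it for all continuous, stationary and monotone preferences. Theorems \ref{th:det} and \ref{th:EU} show that an index exists if and only if, on a suitable utility scale,
\begin{equation}\label{eq:UE}
V_t=u(x_t)+\beta(x_t)\,\E_{P_{x_t}}[V_{t+1}].
\end{equation}
This is expected utility with the outcome-dependent discounting of Uzawa \cite{Uzawa} and Epstein \cite{Epstein}. That (\ref{eq:UE}) is sufficient is classical: the factor $\beta(x)$ acts as a duration in the semi-Markov index theorem \cite{Gittins}. The new statement is that it is necessary.

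The behavioral condition behind the result is the absence of \textit{priority cycles}. Consider a firm that discounts by $1/2$ and expects the worst, so that $V_t=x_t+\frac12\min V_{t+1}$. It has three possible projects. Project $a$ starts with a period of exploration and then yields either a single windfall or a lasting income. Project $b$ is a one-time order, and $c$ is routine business. A project that is not being worked on stays as it is.
\begin{center}
\begin{tabular}{lcccc}
period of work & first & second & third & $\dots$\\ \hline
$a$ (windfall) & 0 & 104 & 0 & $\dots$\\
$a$ (lasting income) & 0 & 60 & 60 & $\dots$\\
$b$ & 32 & 0 & 0 & $\dots$\\
$c$ & 31 & 31 & 31 & $\dots$
\end{tabular}
\end{center}
Suppose that only $a$ and $b$ are available. Starting with $a$ is worth $\frac12\min\{104+16,\,120\}=60$, and starting with $b$ is worth $32+\frac14\min\{104,\,120\}=58$. The three pairs give the following values.
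\begin{center}
\begin{tabular}{lll}
available & better start & worse start\\ \hline
$a,b$ & $a$: 60 & $b$: 58\\
$b,c$ & $b$: 63 & $c$: 62.5\\
$c,a$ & $c$: 62 & $a$: 60
\end{tabular}
\end{center}
The firm has transitive and dynamically consistent preferences. Yet it puts $a$ before $b$, $b$ before $c$ and $c$ before $a$, and no index can describe these choices. We prove that \textit{every} recursive preference other than (\ref{eq:UE}) has a cycle of this simple kind.

The cycle arises because good and bad news about $a$ change places. With nothing else to do, the firm prefers the lasting income. With $c$ to fall back on, it prefers the windfall. We call an arm \textit{comonotonic} if such reversals never occur. Deterministic arms, search problems and monotone Markov arms are of this type. Our second contribution, Theorem \ref{th:CEU}, shows that an index exists for comonotonic arms if and only if
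\begin{equation}\label{eq:UC}
V_t=u(x_t)+\beta(x_t)\int V_{t+1}\,d\nu_{x_t},
\end{equation}
where the integral is a Choquet integral, as in Schmeidler \cite{Sch89}. On these arms an index rule is therefore exactly optimal for recursive rank-dependent, quantile and conditional value-at-risk criteria. Epstein--Zin preferences fail even there, unless they reduce to (\ref{eq:DEU}).

Earlier converses to the index theorem keep expected utility and vary another part of the model. Berry and Fristedt \cite[Ch.~6]{BF} and Gittins, Glazebrook and Weber \cite[Ch.~3]{GGW} show the need for exponential discounting when utility is additive. Rothkopf and Smith \cite{RS} classify the additive delay costs that admit priority rules, and Banks and Sundaram \cite{BS} rule out switching costs. Olszewski and Weber \cite{OW} and Choi \cite{Choi} study the payoff functions for which Weitzman's \cite{Weitzman} search rule survives. We keep stationarity, and derive both expected utility and the additive form of the recursion.

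A second literature studies particular attitudes to uncertainty. Denardo, Park and Rothblum \cite{DPR} prove an index theorem for exponential utility. Caro and Das Gupta \cite{CD} show that a robust version of the Gittins index need not be optimal. Kim and Lim \cite{KL}, Li \cite{Li} and Malekipirbazari and \c{C}avu\c{s} \cite{MC} study indices under model uncertainty or dynamic risk measures, and Cohen and Treetanthiploet \cite{CT} recover the theorem under a relaxed notion of optimality. Chen and Urgun \cite{CU} start from preferences over single projects and derive index rules, also for maxmin and Choquet evaluations, by pricing calendar time. Our criterion, like that of \cite{CD}, is one recursive preference over the combined stream of outcomes.

On the axiomatic side, Epstein \cite{Epstein} obtains Uzawa's utility by assuming expected utility. Bommier, Kochov and Le Grand \cite{BKL17,BKL19} obtain affine time aggregators from conditions that link time and uncertainty. Theorem \ref{th:det} needs no uncertainty. Once the aggregator is affine, we use the insertion of a common period as a substitute for mixing with lotteries. This technique is due to Kochov \cite{Kochov}; Bastianello and Faro \cite{BaFa} combine it with comonotonicity to obtain a Choquet integral.

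Section \ref{sec:frame} defines acts and bandit problems. Section \ref{sec:det} treats the deterministic case and Section \ref{sec:EU} adds uncertainty. Section \ref{sec:CEU} studies comonotonic arms and Section \ref{sec:concl} concludes. The proofs are in the Appendix.

\section{Framework and Preliminaries}\label{sec:frame}

Periods are indexed by $\N=\{0,1,\dots\}$. The set $X$ of \textit{outcomes} is a compact connected metric space. After each period a \textit{shock} from a finite non-empty set $S$ is observed. No probabilities are given. Let $S^*$ be the set of finite strings of shocks, including the empty string $\emptyset$. An \textit{act} is a map $h:S^*\to X$, and $\hh$ is the set of acts with the product topology.\footnote{An outcome may include a description of the uncertainty that follows it. For instance, if $X$ consists of pairs of a payoff and a probability on $S$, the framework covers arms with different known transition laws.}

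We write $h_0=h(\emptyset)$. The \textit{continuation} of $h$ after $\sigma\in S^*$ is the act $h^\sigma(\tau)=h(\sigma\tau)$, so that $h$ can be identified with $(h_0,(h^s)_{s\in S})$. The act $(x,f)$ gives $x$ and continues with $f$ after every shock. The act $\bar x$ gives $x$ forever. An act is \textit{deterministic} if $h(\sigma)$ depends only on the length of $\sigma$. A \textit{preference} $\succsim$ is a complete and transitive relation on $\hh$ with a non-empty strict part $\succ$.

An \textit{arm} is an act, and a \textit{bandit problem} is a finite list of arms $(a_1,\dots,a_n)$. In each period the DM pulls one arm. If she pulls $a_i$, she receives $a_i(\emptyset)$, a shock $s$ occurs, and $a_i$ is replaced by $a_i^s$. The other arms do not change. A \textit{policy} is a map from $S^*$ to $\{1,\dots,n\}$ that says which arm to pull. Each policy generates an act, and policies are ranked by the acts that they generate.

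Arm $a$ has \textit{priority} over arm $b$, written $a\pr b$, if in the problem $(a,b)$ some policy that starts with $a$ is strictly preferred to every policy that starts with $b$. Let $\A\subseteq\hh$ be closed under taking continuations. An \textit{index on $\A$} is a function $\gamma:\A\to\R$ with the following property: in every problem with arms from $\A$, every policy that always pulls a current arm with maximal $\gamma$ is optimal. We impose no formula or regularity on $\gamma$. When $\A=\hh$ we speak simply of an \textit{index}.

A \textit{capacity} is a map $\nu:2^S\to[0,1]$ that is monotone under inclusion, with $\nu(\emptyset)=0$ and $\nu(S)=1$. Given $v\in\R^S$, list the shocks so that $v_{s_1}\geq\dots\geq v_{s_N}$. The \textit{Choquet integral} of $v$ is
$$
\int v\,d\nu=\sum_{j=1}^N v_{s_j}\big[\nu(\{s_1,\dots,s_j\})-\nu(\{s_1,\dots,s_{j-1}\})\big].
$$
On the cone of vectors that share one ordering, it is the expectation under one probability. If $\nu$ is a probability $P$, it equals $\E_P[v]$ everywhere.

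\section{The deterministic setting: Uzawa Utility}\label{sec:det}

In this section $S$ has one element, so that an act is a stream $(x_0,x_1,\dots)$. We word the axioms for general $S$, since they are used again later. The first two are versions of axioms of Koopmans \cite{Koop}.

\medskip
\noindent\textsc{Continuity} (C) For every $h\in\hh$, the sets $\{f: f\succsim h\}$ and $\{f: h\succsim f\}$ are closed.

\medskip
\noindent\textsc{Stationarity} (ST) For all $x\in X$ and $f,g\in\hh$, $f\succsim g$ if and only if $(x,f)\succsim(x,g)$.
\medskip

They give a utility of the form $V(x,f)=W_x(V(f))$, with $W_x$ strictly increasing and in general nonlinear. The next axiom concerns only the first move in problems with two arms.

\medskip
\noindent\textsc{Acyclic Priority} (AP) There are no arms $a,b,c$ with $a\pr b$, $b\pr c$ and $c\pr a$.
\medskip

An index implies (AP), because $a\pr b$ forces $\gamma(a)>\gamma(b)$. The same is true of an index with values in any totally ordered set. Transitivity of $\succsim$ does not imply (AP), since the arm that is not pulled first remains available.

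\begin{example}\label{ex:det}
Let $X=[0,100]$ and $W_x(v)=\min\{(x+v)/2,\,(x+3v)/4\}$. This DM dislikes fluctuations of utility, as in Wakai \cite{Wakai}. Take
$$
a=(20,64,0,0,\dots),\qquad b=(30,0,0,\dots),\qquad c=(29,29,\dots).
$$
In the problem $(a,b)$, starting with $a$ is worth $20.8125$ and starting with $b$ is worth $20.25$. In $(b,c)$ the two values are $29.25$ and $29.125$, and in $(c,a)$ they are $29$ and $28.875$. Hence $a\pr b\pr c\pr a$.
\end{example}

Only one family of aggregators avoids such examples.

\begin{theorem}\label{th:det}
Let $S$ have one element and let $\succsim$ satisfy (C) and (ST). The following are equivalent.
\begin{itemize}
\item[(i)] $\succsim$ satisfies (AP).
\item[(ii)] $\succsim$ admits an index.
\item[(iii)] There are continuous functions $u:X\to\R$ and $\beta:X\to(0,1)$ such that $\succsim$ is represented by
$$
V(x_0,x_1,\dots)=\sum_{t=0}^\infty u(x_t)\prod_{r<t}\beta(x_r).
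$$
\end{itemize}
In (iii), $\beta$ is unique and $V$ is unique up to a positive affine transformation.
\end{theorem}

The difficulty is that no linear structure is available at the outset. The proof first shows that two runs of outcomes which break even against the same constant arm can be interchanged. These interchanges define an average of two utility levels that does not depend on the utility scale. We then show that, locally and on a suitable scale, this average is a weighted arithmetic mean, and that this forces every $W_x$ to be affine.

Stationarity has to be assumed, since an index alone does not deliver it.

\begin{prop}\label{prop:nonstat}
There is a preference on $[0,1]^{\N}$ that satisfies (C), is strictly increasing in each coordinate and admits an index, but violates (ST).
\end{prop}

\section{Uncertainty and Uzawa--Epstein Expected Utility}\label{sec:EU}

Let now $S$ be any finite non-empty set. We need one more axiom, which expresses dynamic consistency.

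\medskip
\noindent\textsc{Monotonicity} (M) For all $x\in X$, if $f^s\succsim g^s$ for every $s\in S$, then $(x,(f^s)_s)\succsim(x,(g^s)_s)$.
\medskip

We call (C), (ST) and (M) the \textit{recursive axioms}. They yield the representation (\ref{eq:rec}) with $\Phi$ continuous and nondecreasing in continuation utilities. Axiom (M) asks for no strict preference, so quantiles and worst cases are allowed. The attitude to uncertainty may depend on the current outcome. When $S$ has one element, (M) follows from (ST).

\begin{theorem}\label{th:EU}
Let $\succsim$ satisfy the recursive axioms. The following are equivalent.
\begin{itemize}
\item[(i)] $\succsim$ satisfies (AP).
\item[(ii)] $\succsim$ admits an index.
\item[(iii)] There are continuous functions $u:X\to\R$ and $\beta:X\to(0,1)$, and probabilities $P_x$ on $S$ depending continuously on $x$, such that $\succsim$ is represented by a continuous function $V$ with
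$$
V(x,(h^s)_s)=u(x)+\beta(x)\sum_{s\in S}P_x(s)V(h^s).
$$
\end{itemize}
In (iii), $\beta$ and $(P_x)_x$ are unique and $V$ is unique up to a positive affine transformation.
\end{theorem}

When these conditions hold, one index is the usual retirement value,
\begin{equation}\label{eq:index}
\gamma(a)=\min\{V(\bar z): z\in X,\text{ and pulling }\bar z\text{ forever is optimal in }(a,\bar z)\},
\end{equation}
and an arm can start an optimal policy if and only if its index is maximal. So if the Gittins index fails for a recursive preference, no other index can replace it.

The proof uses (AP) only for very simple triples. One arm is constant, a second is deterministic, the third depends on at most one shock, and each becomes constant after finitely many pulls. Whenever (iii) fails there is a cycle of this form.

\section{Comonotonic Arms and Recursive Choquet Utility}\label{sec:CEU}

Theorem \ref{th:EU} asks for an index on all arms, while an application usually involves a smaller class. The example of the Introduction indicates which arms cause the problem.

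\begin{example}\label{ex:como}
Let $X=[0,200]$ and consider again the firm of the Introduction. Give it a constant outside option with lifetime utility $m\leq120$. After exploration, the windfall is worth $104+m/2$ and the lasting income is worth $120$. The worst case is the windfall if $m<32$ and the lasting income if $m>32$. Thus the belief with which the firm evaluates $a$ depends on the other projects.

Now raise the windfall from $104$ to $130$. It becomes at least as good as the lasting income under every outside option. Formula (\ref{eq:index}) gives $\gamma(a)=60$, $\gamma(c)=62$ and $\gamma(b)=64$. In the problem $(a,b)$, starting with $b$ is now worth $62$ against $60$ for $a$, and the cycle disappears.
\end{example}

Say that $a$ \textit{dominates} $b$ if, for every $z\in X$, the best act available in $(a,\bar z)$ is at least as good as the best act available in $(b,\bar z)$. An arm $a$ is \textit{comonotonic} if, for all $\sigma\in S^*$ and $s,s'\in S$, one of $a^{\sigma s}$ and $a^{\sigma s'}$ dominates the other. The set $\C$ of comonotonic arms is closed under taking continuations.

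Deterministic arms are comonotonic. So is a box in the style of Weitzman \cite{Weitzman}, which gives one inspection outcome and then a constant outcome determined by the shock. For a third example, let $X$ be an interval in which higher outcomes are weakly preferred. Consider an arm with a real state $r$, whose outcome and whose next state $T(r,s)$ are nondecreasing in $r$. From a higher state the arm pays at least as much after every string of shocks, so it is comonotonic.

\medskip
\noindent\textsc{Comonotonic Acyclic Priority} (CAP) There are no arms $a,b,c\in\C$ with $a\pr b$, $b\pr c$ and $c\pr a$.
\medskip

Weakening (AP) to (CAP) leaves the treatment of time unchanged, and replaces probabilities by capacities.

\begin{theorem}\label{th:CEU}
Let $\succsim$ satisfy the recursive axioms. The following are equivalent.
\begin{itemize}
\item[(i)] $\succsim$ satisfies (CAP).
\item[(ii)] $\succsim$ admits an index on $\C$.
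\item[(iii)] There are continuous functions $u:X\to\R$ and $\beta:X\to(0,1)$, and capacities $\nu_x$ on $S$ depending continuously on $x$, such that $\succsim$ is represented by a continuous function $V$ with
$$
V(x,(h^s)_s)=u(x)+\beta(x)\int V(h^s)\,d\nu_x(s).
$$
\end{itemize}
In (iii), $\beta$ and $(\nu_x)_x$ are unique, $V$ is unique up to a positive affine transformation, and (\ref{eq:index}) is an index on $\C$.
\end{theorem}

\subsection{Risk and Ambiguity Aversion}\label{sec:models}

Many recursive models have a constant discount factor $\beta\in(0,1)$ and can be written, on a suitable scale, as
\begin{equation}\label{eq:standard}
V(x,(h^s)_s)=u(x)+\beta\, I\big((V(h^s))_s\big).
\end{equation}
Here $V$ is continuous and non-constant, and $I$ is a nondecreasing function on $V(\hh)^S$ with $I(m,\dots,m)=m$. See Strzalecki \cite{Strz} for a study of such models under ambiguity.

\begin{cor}\label{cor:standard}
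The preference represented by (\ref{eq:standard}) admits an index if and only if $I$ is an expectation. It admits an index on $\C$ if and only if $I$ is a Choquet integral.
\end{cor}

For Epstein--Zin and multiplier preferences, $I(v)=\varphi^{-1}(\E_P[\varphi(v)])$ with $\varphi$ smooth and $\varphi'>0$. A Choquet integral that is differentiable at a constant vector is linear. These preferences therefore have priority cycles even among comonotonic arms, unless $I$ is linear.

For multiple priors, $I(v)=\min_{P\in\mathcal P}\E_P[v]$ with $\mathcal P$ closed and convex. There is an index on all arms only if $\mathcal P$ is a singleton. There is one on comonotonic arms exactly when $\mathcal P$ is the core of a convex capacity, because a Choquet integral is concave exactly when its capacity is convex, and it is then the minimum over the core \cite{Sch86}.

Quantiles, conditional value-at-risk and distorted expectations are Choquet integrals. They admit an index on comonotonic arms, and on all arms only when they are linear.

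\section{Conclusions}\label{sec:concl}

Among stationary recursive preferences, the Gittins index theorem is equivalent to expected utility with Uzawa discounting. Any departure from that model, whether in the treatment of time or of uncertainty, can be detected by three choices between two arms.

For comonotonic arms the index theorem holds exactly for recursive Choquet utility. Models of search or experimentation with such arms can thus include ambiguity aversion of the Choquet type and keep an exact index solution.

Our necessity proofs use arms whose outcomes may change predictably. They do not determine which preferences admit an index on narrower classes, such as arms that only sample from a fixed unknown distribution.

\appendix
\section{Appendix}
\small

Except in the proof of Proposition \ref{prop:nonstat}, $\succsim$ satisfies the recursive axioms. Composition of maps is written as a product.

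\head{Recursive representation}

The space $\hh$ is compact, connected and metrizable. By Debreu \cite{Debreu}, a continuous preference on a second countable space has a continuous representation $V$. We normalize it so that $V(\hh)=[0,1]$. By (M) there is a map $\Phi:X\times[0,1]^S\to[0,1]$, nondecreasing in its second argument, with
$$
V(x,(h^s)_s)=\Phi\big(x,(V(h^s))_s\big).
$$
It is continuous, because $(x,(h^s)_s)\mapsto(x,(V(h^s))_s)$ is a continuous surjection between compact metric spaces and hence a quotient map. By (ST), the map $W_x(v)=\Phi(x,(v,\dots,v))$ is strictly increasing on $[0,1]$.

A \textit{word} is a finite sequence $w=x_1\cdots x_n$ of outcomes, and $W_w=W_{x_1}\cdots W_{x_n}$. The word $y^n$ repeats $y$ $n$ times. Put $p(x)=V(\bar x)$. Let $\varepsilon_n$ be the largest difference in utility between two acts that agree in the first $n$ periods. By uniform continuity, $\varepsilon_n\to0$.

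\begin{lemma}\label{l:basic}
\begin{itemize}
\item[(a)] $|W_x^n(v)-p(x)|\leq\varepsilon_n$. If $v\neq p(x)$, then $W_x(v)$ is strictly between $v$ and $p(x)$.
\item[(b)] $\inf_\sigma p(h(\sigma))\leq V(h)\leq\sup_\sigma p(h(\sigma))$ for every act $h$, and $p(X)=[0,1]$.
\item[(c)] Let $\varepsilon_n<t<1-\varepsilon_n$ and $v\in[0,1]$. There is $y\in X$ with $W_y^n(v)=t$. If $v<t$, then $p(y)>t$ and the sequence $v,W_y(v),\dots,W_y^n(v)$ is strictly increasing. If $v>t$, it is strictly decreasing.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The number $W_x^n(v)$ is the utility of an act that agrees with $\bar x$ for $n$ periods. So every orbit of the strictly increasing map $W_x$ converges to its fixed point $p(x)$, which gives the second claim.

(b) Let $y$ maximize $p$ on the closure of the range of $h$. For $x$ in this range, $W_x(p(y))\leq p(y)$. By backward induction, the act that follows $h$ for $n$ periods and then gives $y$ forever has utility at most $p(y)$. Let $n\to\infty$. The lower bound is symmetric. Hence $p$ takes the values $0$ and $1$, and it is onto because $X$ is connected.

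(c) By (a) and (b), the continuous function $y\mapsto W_y^n(v)$ takes values below and above $t$. So it takes the value $t$. The other claims follow from (a).
\end{proof}

For each $m\in[0,1]$ fix an outcome $z_m$ with $p(z_m)=m$.

The set of policies is compact and the generated act depends continuously on the policy. So a problem $\mathbf a=(a_1,\dots,a_n)$ has a maximal utility $F(\mathbf a)$. Continuation policies can be chosen separately for each shock, so
\begin{equation}\label{eq:bellman}
F(\mathbf a)=\max_i\ \Phi\big(a_i(\emptyset),(F(a_i^s,\mathbf a_{-i}))_s\big).
\end{equation}
The $i$-th term is the best utility of a policy that starts with $a_i$. A policy that attains the maximum after every history is optimal. Indeed, replacing it by an optimal continuation after $n$ periods makes it optimal and changes its utility by at most $\varepsilon_n$.

Let $Q(a,b)$ be the best utility in $(a,b)$ when $a$ is pulled first. Then $F(a,b)=\max\{Q(a,b),Q(b,a)\}$, and $a\pr b$ means $Q(a,b)>Q(b,a)$. We have $F(a,\bar z)\geq p(z)$ and $Q(\bar z,a)=W_z(F(a,\bar z))$. The latter is below $F(a,\bar z)$ whenever $F(a,\bar z)>p(z)$. Therefore
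\begin{equation}\label{eq:retire}
F(a,\bar z)=\max\{p(z),\,Q(a,\bar z)\}.
\end{equation}

We also use the following standard fact.

\begin{lemma}\label{l:jensen}
Let $g$ be continuous on an interval and let $\lambda,\lambda'\in(0,1)$. If $g(\lambda r'+(1-\lambda)r)=\lambda'g(r')+(1-\lambda')g(r)$ for all $r\leq r'$, then $g$ is affine.
\end{lemma}

\begin{proof}
The convolution of $g$ with a smooth kernel of small support satisfies the same equation on a slightly smaller interval. Differentiating in $r$ and $r'$ shows that its second derivative vanishes. Let the support shrink to a point.
\end{proof}

\head{Interchanging blocks}

A \textit{block} $A=(w;(d_s)_{s\in S})$ consists of a non-empty word $w$ and possibly empty words $d_s$. It delivers $w$ and then $d_s$, where $s$ is the shock that follows the last outcome of $w$. For $v\in[0,1]^S$, let $A[v]$ be the act that follows $A$ and then, on branch $s$, gives $z_{v_s}$ forever. If $w=w'x$, its utility is
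$$
A(v)=W_{w'}\,\Phi\big(x,(W_{d_s}(v_s))_s\big).
$$
Numbers are identified with constant vectors, and maps $W_w$ act on vectors coordinatewise. A non-empty word $w$ is regarded as a block with all $d_s$ empty. It is used only with constant vectors, so that $w(m)=W_w(m)$. For a word $l$, $lA$ is the block $(lw;(d_s)_s)$.

The \textit{tails} of $A$ are the blocks that remain to be delivered at some stage. They are the blocks $(w'';(d_s)_s)$ with $w''$ a non-empty suffix of $w$, and the non-empty suffixes of the $d_s$. All tails other than $A$ itself are \textit{proper}.

The $n$-th iterate of $m\mapsto A(m)$ varies by at most $\varepsilon_n$, since it is the utility of an act whose first $n$ periods do not depend on $m$. So this map has a unique fixed point, and $A(m)-m$ is positive to the left of it and negative to the right. We say that
\begin{itemize}
\item $A$ is \textit{good at $c$} if $T(c)>c$ for every tail $T$;
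\item $A$ is a \textit{loop at $c$} if $A(c)=c$ and $T(c)>c$ for every proper tail $T$.
\end{itemize}
In both cases $A$ is good at every $m<c$.

\begin{lemma}\label{l:calib}
Let $v_s\leq m$ for all $s$, and let $T(m)\geq m$ for every proper tail $T$ of $A$. Then $F(A[v],\bar z_m)=\max\{m,A(m)\}$. Moreover $A[v]\pr\bar z_m$ if $A(m)>m$, and $\bar z_m\pr A[v]$ if $A(m)<m$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:basic}(b), $F(\bar z_{v_s},\bar z_m)=m$. Backward induction over the tails, using (\ref{eq:retire}), gives $Q(A[v],\bar z_m)=A(m)$ and the formula for $F$. Finally, $Q(\bar z_m,A[v])=W_{z_m}(\max\{m,A(m)\})$. This is smaller than $A(m)$ if $A(m)>m$, and equal to $m$ if $A(m)<m$.
\end{proof}

In the next lemma $\A$ is either $\C$ or $\hh$. Both classes contain the deterministic acts, and both are closed under taking continuations and under $f\mapsto(x,f)$.

\begin{lemma}[Interchange]\label{l:inter}
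Suppose that there is no priority cycle of three arms in $\A$, and let $0<c<t\leq1$. There is a word $l$ with $W_l(t)=c$ and the following property. If $B$ is good at $c$ and $B(c)=t$, then $A=lB$ is a loop at $c$, and
\begin{equation}\label{eq:inter}
A(W_w(v))=W_w(A(v))
\end{equation}
for every word $w$ that is a loop at $c$ and every $v\in[0,c)^S$ with $B[v]\in\A$.
\end{lemma}

\begin{proof}
A real function on a second countable space has only countably many local extreme values, since each is its maximum or minimum on a basic open set. Choose $r\in(c,t)$ that is not a local extreme value of any of the functions $y\mapsto W_y^n(t)$, $n\geq1$. By Lemma \ref{l:basic}(c) there are words $y^n$ and $l_0$ that lead from $t$ to $r$ and from $r$ to $c$ through strictly decreasing values. Put $l=l_0y^n$. Then $A=lB$ is a loop at $c$.

Let $A'$ be obtained from $A$ by replacing the subword $y^n$ of $l$ with $(y')^n$. For $y'$ close to $y$, every proper tail of $A'$ still satisfies $T(c)>c$. By the choice of $r$, both $A'(c)>c$ and $A'(c)<c$ occur for $y'$ arbitrarily close to $y$. Put $a=A'[v]$ and $b=w[0]$. These arms and their continuations belong to $\A$. In the problem $(a,b)$, delivering $A'$, then $w$, and then pulling $a$ forever yields $A'(W_w(v))$. Delivering $w$ and then pulling $a$ forever yields $W_w(A'(v))$.

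Suppose that $A'(c)>c$. Take $m>c$ so close to $c$ that $A'$ and the proper tails of $w$ are good at $m$. Note that $W_w(m)<m$. Let $a'$ be a continuation of $a$ at which $A'$ is not finished. Lemma \ref{l:calib} gives $a'\pr\bar z_m\pr b$. As there is no cycle, $Q(a',b)\geq Q(b,a')$. It is therefore optimal to finish $A'$ first. The problem that remains on branch $s$ is $(\bar z_{v_s},b)$. Its value is $W_w(v_s)$ by Lemma \ref{l:calib}, because $w$ is good at $v_s$. Hence
$$
A'(W_w(v))=F(a,b)\geq W_w(A'(v)).
$$

Suppose that $A'(c)<c$. Take $m<c$ so close to $c$ that $A'(m)<m$ and $m\geq\max_s v_s$. Let $b'$ be a continuation of $b$ at which $w$ is not finished. Lemma \ref{l:calib} gives $b'\pr\bar z_m\pr a$, so it is optimal to finish $w$ first. The remaining problem is $(a,\bar z_0)$. By (\ref{eq:retire}) it is optimal there always to pull the first arm, so its value is $A'(v)$. Hence
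$$
W_w(A'(v))=F(a,b)\geq A'(W_w(v)).
$$
Letting $y'\to y$ in each case proves (\ref{eq:inter}).
\end{proof}

\head{Construction of the utility scale}

In Lemmas \ref{l:mean} to \ref{l:affine} we assume (CAP), which is applied only to deterministic arms. The letters $a,b,c$ now denote numbers.

Fix $k\in(0,1)$ and $z=z_k$. For $c\in(0,k)$, Lemma \ref{l:basic}(c) gives a word $e$ that is good at $c$ and has $W_e(c)=k$. The map $W_z$ sends $W_e([0,c])=[W_e(0),k]$ into itself. So we can define
$$
L_c=W_e^{-1}W_zW_e:[0,c]\to[0,c].
$$
This map is continuous and strictly increasing, with $L_c(c)=c$ and $v<L_c(v)<c$ for $v<c$. In particular $L_c^n(v)\uparrow c$. One can think of $L_c(v)$ as an average of $c$ and $v$.

For $0<c<k$, call a continuous strictly increasing map $g:[0,c]\to[0,k)$ a \textit{morphism} if
$$
g(L_t(v))=L_{g(t)}(g(v))\qquad\text{whenever }0\leq v\leq t\leq c\text{ and }t>0.
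$$
If $g$ and $h$ are morphisms, so are $gh$ and $g^{-1}h$, provided that they are defined on the whole domain of $h$.

\begin{lemma}\label{l:mean}
\begin{itemize}
\item[(a)] $L_c$ does not depend on the choice of $e$, and $L_c(v)$ is jointly continuous in $(c,v)$.
\item[(b)] If the word $w$ is good at $c>0$ and $W_w(c)<k$, then $W_w$ is a morphism on $[0,c]$.
\item[(c)] $L_c$ is a morphism on $[0,c]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $e$ and $e'$ give the maps $L$ and $L'$. The words $e,e',ze,ze'$ are good at $c$ and send $c$ to $k$. Take $l$ from Lemma \ref{l:inter} with $t=k$, and put
$$
M=W_{le},\qquad M'=W_{le'},\qquad N=W_{lze},\qquad N'=W_{lze'}.
$$
The four words are loops at $c$, so by that lemma and continuity the four maps commute on $[0,c]$. Cancelling $W_l$ in $MM'=M'M$ gives $W_eM'=W_{e'}M$. Applying $W_{lz}$ gives $NM'=N'M$. Since $ML=N$ and $M'L'=N'$,
$$
M'ML=M'N=NM'=N'M=MN'=MM'L'.
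$$
The map $M'M=MM'$ is injective, so $L=L'$.

For continuity, let $(c_j,v_j)\to(c,v)$. By Lemma \ref{l:basic}(c) we may use words $e_j=y_j^n$ of one fixed length. Along a subsequence of any given subsequence, $y_j\to y$ and $L_{c_j}(v_j)\to r$. Then $W_y^n(c)=k$, so $y^n$ is good at $c$. Also $W_y^n(r)=W_zW_y^n(v)$. Hence $r=L_c(v)$.

(b) Let $0<t\leq c$ and $t'=W_w(t)$, so that $t<t'<k$. Take $e$ good at $t'$ with $W_e(t')=k$. Then $ew$ is good at $t$ and sends $t$ to $k$. By (a), $W_eW_wL_t=W_zW_eW_w=W_eL_{t'}W_w$ on $[0,t]$. Cancel $W_e$.

(c) By (b), $W_e$ and $W_{ze}=W_eL_c$ are morphisms on $[0,c']$ for every $c'\in(0,c)$. So for $v\leq t$ and $0<t<c$,
$$
W_eL_cL_t(v)=L_{W_eL_c(t)}\big(W_eL_c(v)\big)=W_eL_{L_c(t)}\big(L_c(v)\big).
$$
Cancel $W_e$. For $t=c$ the required identity is trivial.
\end{proof}

The next lemma is a local relative of Alper's \cite{Alper} theorem, in which order automorphisms that are determined by two points turn out to be affine. We prove it directly, using the following case of Gorman \cite[Theorem 1]{Gorman}.

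\smallskip
\noindent\textit{Let $G$ be continuous and strictly increasing in each variable on a product of three non-degenerate compact intervals. Suppose that the order induced on the first two variables does not depend on the third, and that the order induced on the last two does not depend on the first. Then $G(a,b,v)=\Gamma(\alpha_1(a)+\alpha_2(b)+\alpha_3(v))$, with all four functions continuous and strictly increasing.}

\begin{lemma}\label{l:linear}
There are a non-empty open interval $J\subset(0,k)$, a continuous strictly increasing $f:J\to\R$ and $\lambda\in(0,1)$ such that
$$
f(L_t(v))=\lambda f(t)+(1-\lambda)f(v)\qquad\text{for all }v\leq t\text{ in }J.
$$
\end{lemma}

\begin{proof}
\textit{Claim 1. Two morphisms $g,h$ that agree at two points $r<t$ agree on $[0,t]$.}

If they agree at $r'<t'$, they agree at $L_{t'}(r')\in(r',t')$. The closed set on which they agree therefore has no gap in $[r,t]$. For any $v\leq t$ we have $L_t^n(v)\in[r,t]$ when $n$ is large. Then $L_{g(t)}^ng(v)=gL_t^n(v)=hL_t^n(v)=L_{g(t)}^nh(v)$, so $g(v)=h(v)$.

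\smallskip
\textit{Claim 2. Let $g=L_{a_1}\cdots L_{a_j}$ and $h=L_{b_1}\cdots L_{b_j}$, where $a_1\geq\dots\geq a_j\geq t$, $b_1\geq\dots\geq b_j\geq t$ and $t>0$. If $g(t)=h(t)$, then $g=h$ on $[0,t]$.}

Suppose not. By Claim 1 we may assume that $g<h$ on $[0,t)$. Then $\theta=g^{-1}h$ is a morphism from $[0,t]$ into itself, and $\theta(v)>v$ for $v<t$. So $\theta^N(0)\to t$, and we can fix $N$ with $\theta^N(0)>L_t(0)$.

Fix $c<k$ larger than $a_1$ and $b_1$. Put $R_n=L_c^n$ and $t_n=R_n(t)$. Define $g_n$ and $h_n$ on $[0,t_n]$ by applying $R_n$ to every subscript in $g$ and $h$. Since $R_n$ is a morphism, $R_ng=g_nR_n$ and $R_nh=h_nR_n$ on $[0,t]$. Thus $g_n=h_n$ at $t_n$, and $g_n<h_n$ at $R_n(0)$. By Claim 1, $g_n<h_n$ on all of $[0,t_n)$. So $\theta_n=g_n^{-1}h_n$ is a morphism from $[0,t_n]$ into itself, and $\theta_nR_n=R_n\theta$. Hence
$$
\theta_n^N(R_n(0))=R_n\theta^N(0)>R_nL_t(0)=L_{t_n}(R_n(0)).
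$$
The morphisms $\theta_n^N$ and $L_{t_n}$ agree at $t_n$. By Claim 1 they agree nowhere else, so
\begin{equation}\label{eq:gap}
\theta_n^N(0)>L_{t_n}(0).
\end{equation}
As $n\to\infty$, $t_n$ and all subscripts in $g_n$ and $h_n$ tend to $c$. Let $v_n\in[0,t_n]$ tend to $0$. Since $g_n\theta_n(v_n)=h_n(v_n)$, every limit point $r$ of $\theta_n(v_n)$ satisfies $L_c^j(r)=L_c^j(0)$. So $\theta_n(v_n)\to0$. Using this $N$ times, the left side of (\ref{eq:gap}) tends to $0$. The right side tends to $L_c(0)>0$, a contradiction.

\smallskip
\textit{Claim 3. For $v>0$, the map $a\mapsto L_a(v)$ is strictly increasing on $[v,k)$.}

It is continuous, and $L_a(v)>L_v(v)$ for $a>v$. So it suffices to show that it is injective. Suppose that $L_a(v)=L_b(v)$ with $v\leq a<b$. Put $\kappa(t)=L_t(b)$ for $t\in[b,k)$.

Let $b<t<t+\delta<k$. By Dini's theorem, $L_c^n(v)\to c$ uniformly for $c\in[t,t+\delta]$. For large $n$ we thus have $L_c^n(v)>b$ for all these $c$, and $L_t^n(a)<t<L_{t+\delta}^n(a)$. Choose $c\in[t,t+\delta]$ with $L_c^n(a)=t$, and put $t'=L_c^n(b)\in(t,t+\delta]$ and $v'=L_c^n(v)$. Applying the morphism $L_c^n$ to $L_a(v)=L_b(v)$ gives $L_t(v')=L_{t'}(v')$. Since $b<v'$, Claim 2 gives $\kappa(t)=\kappa(t')$.

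So the value of $\kappa$ at each $t\in(b,k)$ is repeated arbitrarily close to the right of $t$. Now fix $t_1\in(b,k)$ and a level strictly between $\kappa(b)=b$ and $\kappa(t_1)>b$. The last point of $[b,t_1]$ at which $\kappa$ takes this level contradicts that property.

\smallskip
\textit{Claim 4. Two morphisms $g,h$ on $[0,c]$ that agree on some $[0,t]$ with $t>0$ agree on $[0,c]$.}

Take $t$ maximal and suppose that $t<c$. Fix $r\in(0,t)$. For all $t'>t$ close to $t$ we have $L_{t'}(r)<t$, and so $L_{g(t')}(g(r))=gL_{t'}(r)=hL_{t'}(r)=L_{h(t')}(g(r))$. By Claim 3, $g(t')=h(t')$. This contradicts maximality.

\smallskip
We now apply Gorman's theorem. Fix $0<m_0<m<m_1<m_2<k$, and let $G(a,b,v)=L_aL_b(v)$ on $[m_1,m_2]\times[m,m_1]\times[m_0,m]$. It is continuous, and by Claim 3 it is strictly increasing in each variable. The order on $(b,v)$ is that of $L_b(v)$, whatever $a$ is. By Claims 2 and 4, the difference $G(a,b,\cdot)-G(a',b',\cdot)$ either vanishes identically or has no zero. So the order on $(a,b)$ does not depend on $v$. We obtain $\Gamma,\alpha_1,\alpha_2,\alpha_3$, normalized by $\alpha_2(m)=\alpha_3(m)=0$.

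The values $L_b(v)$ fill the interval $K=[L_m(m_0),L_{m_1}(m)]\subset[m_0,m_1]$, which has $m$ in its interior. For $t\in K$ put $f(t)=\Gamma^{-1}(L_{m_1}(t))-\alpha_1(m_1)$. Then $f$ is continuous and strictly increasing, $f(m)=0$, and
\begin{equation}\label{eq:gorman}
f(L_b(v))=\alpha_2(b)+\alpha_3(v),\qquad L_a(t)=\Gamma(\alpha_1(a)+f(t)).
\end{equation}
Express the average on the scale $f$ by $\mu(f(t),f(v))=f(L_t(v))$, for $v\leq t$ in $K$. By the first identity in (\ref{eq:gorman}),
\begin{equation}\label{eq:split}
\mu(r',r)=\mu(r',0)+\mu(0,r)\qquad\text{for }r\leq0\leq r'.
\end{equation}
Every $\tau$ near $0$ can be written as $\alpha_1(a')-\alpha_1(a)$. By the second identity, $L_a^{-1}L_{a'}$ is then, near $m$, the translation by $\tau$ on the scale $f$. Since $L_a$ and $L_{a'}$ are morphisms, $\mu(r'+\tau,r+\tau)=\mu(r',r)+\tau$ for all $r\leq r'$ and $\tau$ near $0$. So near $0$ we have $\mu(r',r)=r+\rho(r'-r)$, where $\rho=\mu(\cdot,0)$. Equation (\ref{eq:split}) becomes $\rho(r'-r)=\rho(r')+\rho(-r)$. As $\rho$ is continuous, $\rho(r)=\lambda r$ for small $r\geq0$. Finally $0<\lambda<1$, because $v<L_t(v)<t$ for $v<t$. Take for $J$ a small interval around $m$.
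\end{proof}

\begin{lemma}\label{l:affine}
The representation $V$ can be chosen so that $W_x(v)=u(x)+\beta(x)v$, with $u:X\to\R$ and $\beta:X\to(0,1)$ continuous.
\end{lemma}

\begin{proof}
Take $J$, $f$ and $\lambda$ from Lemma \ref{l:linear}. Choose $y$ with $p(y)\in J$, and a word $o=y^n$ so long that $W_o([0,1])\subset J$. The map $\chi=fW_o$ is continuous and strictly increasing on $[0,1]$. We show that $\chi W_x\chi^{-1}$ is affine for every $x$.

Fix $t\in(0,1)$ and $0<c<\min\{t,W_x(t),p(y)\}$. Lemma \ref{l:basic}(c) gives a word $d$ with $W_d(c/2)=t$ that repeats an outcome $y'$ with $p(y')>t$. So $d$ is good at $c$. Also $W_{xd}(c)>W_x(t)>c$, and $W_y$ maps $(c,1]$ into itself. Hence $od$ and $oxd$ are good at $c$. By Lemma \ref{l:mean}(b), $W_{od}$ and $W_{oxd}$ are morphisms from $[0,c]$ into $J$. So $g=\chi W_d$ satisfies
$$
g(L_{v'}(v))=\lambda g(v')+(1-\lambda)g(v)\qquad\text{for }0\leq v<v'\leq c,
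$$
and so does $h=\chi W_xW_d$. By Lemma \ref{l:jensen}, $hg^{-1}=\chi W_x\chi^{-1}$ is affine on $g([0,c])$, which is a neighborhood of $\chi(t)$.

Thus $\chi W_x\chi^{-1}$ is continuous and locally affine in the interior of its domain, hence affine. Replace $V$ by $\chi V$, rescaled to have range $[0,1]$. Then $u(x)=W_x(0)$ and $\beta(x)=W_x(1)-W_x(0)$ are continuous. We have $\beta(x)>0$ by strict monotonicity, and $\beta(x)<1$ because $W_x$ has only one fixed point.
\end{proof}

\begin{lemma}\label{l:unique}
Two continuous representations in which every $W_x$ is affine differ by a positive affine transformation.
\end{lemma}

\begin{proof}
Let them be $V$, with range $[0,1]$, and $gV$. The map $g$ is continuous and strictly increasing. Fix $k\in(0,1)$, and let $\beta$ and $\beta'$ be the slopes of $W_{z_k}$ on the two scales. For $0<c<k$ take a word $e$ with $W_e(c)=k$. The map $W_e^{-1}W_{z_k}W_e$ fixes $c$. It is affine with slope $\beta$ on the first scale and with slope $\beta'$ on the second. So $g((1-\beta)c+\beta v)=(1-\beta')g(c)+\beta'g(v)$ for $0<v\leq c<k$. By Lemma \ref{l:jensen}, $g$ is affine on $(0,k)$. Let $k\to1$.
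\end{proof}

\head{Optimality of the index}

The following argument is Whittle's \cite{Whittle}. The only addition is that it needs linearity just on one cone for each arm.

\begin{lemma}\label{l:whittle}
Let $V$ be as in Theorem \ref{th:CEU}(iii). Let $\A=\C$, or let $\A=\hh$ if every $\nu_x$ is a probability. Then (\ref{eq:index}) is an index on $\A$. In a problem with arms from $\A$, an arm can start an optimal policy only if its index is maximal.
\end{lemma}

\begin{proof}
Normalize $V(\hh)=[0,1]$, and put $\bar\beta=\max\beta<1$. For $m=p(z)$ let $\phi_a(m)=F(a,\bar z)$. By (\ref{eq:retire}),
$$
\phi_a(m)=\max\{m,\psi_a(m)\},\qquad \psi_a(m)=u(a_0)+\beta(a_0)\int\phi_{a^s}(m)\,d\nu_{a_0}(s).
$$
This system is a contraction in the supremum norm, so $\phi_a(m)$ depends on $z$ only through $m$.

For each $a\in\A$, the vectors $(\phi_{a^s}(m))_s$, $m\in[0,1]$, lie in a closed convex cone $K_a$ on which the integral is the expectation under one probability $P_a$. For a comonotonic arm, $K_a$ is the cone of an ordering of $S$ by dominance. In the additive case $K_a=\R^S$. So $(\phi_a)_{a\in\A}$ also solves the system with $P_a$ in place of $\nu_{a_0}$. That system is again a contraction, and it preserves families of nondecreasing, convex, $1$-Lipschitz functions of $m$. Hence each $\phi_a$ has these properties, and $\psi_a$ is $\bar\beta$-Lipschitz.

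Since $\psi_a(0)\geq0$ and $\psi_a(1)\leq1$, the strictly decreasing function $\psi_a(m)-m$ has a unique zero. This zero is $\gamma(a)$. So $\phi_a=\psi_a$ on $[0,\gamma(a)]$, and $\phi_a(m)=m>\psi_a(m)$ for $m>\gamma(a)$. Let $D_a$ be the right derivative of $\phi_a$, with $D_a(1)=1$. It is a distribution function on $[0,1]$, and $D_a(m)=1$ if and only if $m\geq\gamma(a)$.

For $\mathbf a\in\A^n$ put
$$
\hat F(\mathbf a)=1-\int_0^1\prod_{j}D_{a_j}(m)\,dm.
$$
Let $\pi_i$ be the probability on $[0,1]$ with distribution function $\prod_{j\neq i}D_{a_j}$. Since $\phi_a(m)=1-\int_m^1D_a$, Fubini's theorem gives $\hat F(\mathbf a)=\int\phi_{a_i}\,d\pi_i$ and $\hat F(a_i^s,\mathbf a_{-i})=\int\phi_{a_i^s}\,d\pi_i$. By linearity on $K_{a_i}$,
$$
\Phi\big(a_i(\emptyset),(\hat F(a_i^s,\mathbf a_{-i}))_s\big)=\int\psi_{a_i}\,d\pi_i\leq\int\phi_{a_i}\,d\pi_i=\hat F(\mathbf a).
$$
Equality holds if and only if $\pi_i([0,\gamma(a_i)])=1$, that is, $\gamma(a_i)\geq\gamma(a_j)$ for all $j$. So $\hat F$ solves (\ref{eq:bellman}) on $\A^n$. That equation is a contraction, so $\hat F=F$. Its maximizers are exactly the arms with maximal index, which proves both claims.
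\end{proof}

\head{Proof of Theorem \ref{th:det}}

\begin{proof}
Here $\C=\hh$. We noted in Section \ref{sec:det} that (ii) implies (i). Under (i), Lemma \ref{l:affine} gives $V(x,f)=u(x)+\beta(x)V(f)$. Since $\max\beta<1$, iteration gives (iii). By Lemma \ref{l:whittle}, (iii) implies (ii). Uniqueness follows from Lemma \ref{l:unique}.
\end{proof}

\head{Proof of Theorem \ref{th:CEU}}

\begin{proof}
As before, (ii) implies (i), and Lemma \ref{l:whittle} shows that (iii) implies (ii) with the index (\ref{eq:index}). Assume (i) and choose $V$ as in Lemma \ref{l:affine}. Fix $x\in X$ and an ordering $s_1,\dots,s_N$ of $S$, and let
$$
O=\{\xi\in(0,1)^S:\xi_{s_1}>\dots>\xi_{s_N}\}.
$$
Let $K\subset O$ be a product of non-degenerate compact intervals. We show that $\Phi(x,\cdot)$ is affine on $K$.

Choose $c>0$ smaller than every $\xi_s$ and every $\Phi(x,\xi)$, for $\xi\in K$. This is possible because $\Phi(x,\xi)\geq W_x(\min_s\xi_s)>0$. Choose $n$ so large that, for all $\xi\in K$, we have $\varepsilon_n<\xi_s<1-\varepsilon_n$ for all $s$ and $|\xi_s-\xi_{s'}|>2\varepsilon_n$ for $s\neq s'$. Put $\theta=\beta(z_c)$ and $\delta=c\,(\min\beta)^n$.

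Fix $\xi\in K$. By Lemma \ref{l:basic}(c) there are words $d_s=y_s^n$, good at $c$, with $W_{d_s}(c)=\xi_s$. The block $B=(x;(d_s)_s)$ is good at $c$, and $B(c)=t:=\Phi(x,\xi)$.

For $v\in[0,c)^S$ the arm $B[v]$ is comonotonic. To see this, note that it branches only at its first shock, where its continuations are the deterministic arms $d_s[v_s]$. We have $V(d_s[v_s])\geq\xi_s-\varepsilon_n$ and $v_s<p(y_s)\leq\xi_s+\varepsilon_n$. By Lemma \ref{l:basic}(b), for every $z\in X$,
$$
\max\{p(z),\xi_s-\varepsilon_n\}\leq F(d_s[v_s],\bar z)\leq\max\{p(z),\xi_s+\varepsilon_n\}.
$$
So $d_s[v_s]$ dominates $d_{s'}[v_{s'}]$ whenever $\xi_s>\xi_{s'}$.

Apply Lemma \ref{l:inter} with the one-letter loop $w=z_c$, for which $W_w(v)=(1-\theta)c+\theta v$. Since $W_l$ is affine and injective and $W_l(t)=c$, equation (\ref{eq:inter}) becomes
$$
B\big((1-\theta)c+\theta v\big)=(1-\theta)t+\theta B(v).
$$
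By continuity this holds for all $v\in[0,c]^S$. Put $\zeta_s=W_{d_s}(v_s)$. As $v_s$ ranges over $[0,c]$, $\zeta_s$ covers $[\xi_s-\delta,\xi_s]$. The maps $W_{d_s}$ are affine, so
\begin{equation}\label{eq:mix}
\Phi\big(x,(1-\theta)\xi+\theta\zeta\big)=(1-\theta)\Phi(x,\xi)+\theta\,\Phi(x,\zeta)\qquad\text{for }\xi\in K,\ \ \xi-\delta\leq\zeta\leq\xi.
\end{equation}

The numbers $\theta$ and $\delta$ do not depend on $\xi$. By (\ref{eq:mix}) and Lemma \ref{l:jensen}, $\Phi(x,\cdot)$ is locally affine, hence affine, on every segment in $K$ whose direction is a non-negative vector. In particular it is affine in each coordinate separately, so it is a polynomial on $K$. At each interior point, the quadratic form of its Hessian vanishes on the positive orthant and hence everywhere. So $\Phi(x,\cdot)$ is affine on $K$.

Since $O$ is open and connected, $\Phi(x,\cdot)$ is affine on $O$ and on its closure. This closure is the simplex whose vertices are the indicators of $\emptyset,\{s_1\},\{s_1,s_2\},\dots,S$. Define
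$$
\nu_x(E)=\frac{\Phi(x,1_E)-u(x)}{\beta(x)}\qquad\text{for }E\subseteq S.
$$
This is a capacity, and it is continuous in $x$. The functions $\Phi(x,v)$ and $u(x)+\beta(x)\int v\,d\nu_x$ are affine on each of these simplices and agree at the vertices. The simplices cover $[0,1]^S$, so (iii) holds.

Uniqueness of $V$ is Lemma \ref{l:unique}. Once $V$ is normalized, $\Phi$ determines $u$, $\beta$ and $\nu_x$.
\end{proof}

\head{Proof of Theorem \ref{th:EU}}

\begin{proof}
Again (ii) implies (i), and (iii) implies (ii) by Lemma \ref{l:whittle}. Under (i), Lemma \ref{l:inter} holds with $\A=\hh$. In the proof of Theorem \ref{th:CEU}, the coordinates of $\xi$ were kept apart only to make $B[v]$ comonotonic. We can therefore drop the condition $|\xi_s-\xi_{s'}|>2\varepsilon_n$ and take $O=(0,1)^S$. So $\Phi(x,\cdot)$ is affine on $[0,1]^S$, and $\nu_x$ is a probability. Uniqueness follows from Theorem \ref{th:CEU}.
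\end{proof}

\head{Proof of Corollary \ref{cor:standard}}

\begin{proof}
The preference satisfies the recursive axioms, and on the scale $V$ every $W_x$ is affine. If there is an index on $\hh$, or on $\C$, then by Lemma \ref{l:unique} the representation in Theorem \ref{th:EU}(iii), or in Theorem \ref{th:CEU}(iii), can be taken to be $V$ itself. Comparing the two recursions on constant vectors shows that they have the same $u$ and $\beta$. Hence $I$ is an expectation, or a Choquet integral. The converses are the implications from (iii) to (ii).
\end{proof}

\head{Proof of Proposition \ref{prop:nonstat}}

\begin{proof}
Let $U(x_0,x_1,\dots)=\sum_t2^{-t-1}x_t$, let $F$ and $\gamma$ be the value function and the index (\ref{eq:index}) for $U$, and let $z=1/2$. The function $V(h)=U(h)+F(h,\bar z)$ is continuous and strictly increasing in each coordinate.

In a problem $\mathbf a$, let $h^*$ be generated by a policy that follows $\gamma$, and $h$ by any policy. Then $U(h^*)\geq U(h)$. Every stream available in $(h,\bar z)$ is available in $(\mathbf a,\bar z)$, so $F(h,\bar z)\leq F(\mathbf a,\bar z)$. Now follow $h^*$ until all current indices are below $1/2$, if this ever happens, and then pull $\bar z$ forever. This is an index policy in $(\mathbf a,\bar z)$, and its stream is available in $(h^*,\bar z)$. So $F(h^*,\bar z)=F(\mathbf a,\bar z)$. Hence $V(h^*)\geq V(h)$, and $\gamma$ is an index for $V$.

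For $f=(1,0,0,\dots)$ and $g=(0,1,1,\dots)$ we have $V(f)=5/4$ and $V(g)=1$, while $V(0,f)=V(0,g)=3/4$. So (ST) fails.
\end{proof}

\end{document}
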